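\documentclass[letterpaper,reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\p{\partial}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\ls{\lesssim}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\A{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\Q{\mathcal{Q}}
\def\T{\mathcal{T}}
\def\X{\mathsf{X}}
\def\F{\mathsf{F}}
\def\ff{\mathbf{f}}
\def\bg{\mathbf{g}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dive}{div}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}.\ }
\newcommand{\idea}[1]{\smallskip\noindent$\bullet$ \underline{\textsl{#1}}\par}

\begin{document}

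\title[Well-posedness of contact lines]{A Short Proof of Global Well-Posedness for Contact Lines: 2D Navier-Stokes Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Tice, Wu, Yang and Zheng proved global well-posedness and exponential decay near equilibrium for 2D Navier-Stokes flow in a vessel with moving contact points and a dynamic contact angle. We give a short proof that needs neither a local existence theory nor the nonlinear a priori estimates of Guo and Tice. The main step shows that the linearized problem controls the slope of the free surface in the Lions-Magenes space $H^{1/2}_{00}$, up to an affine function, with no loss of derivatives. The capillary nonlinearity is then a perturbation, and one fixed point argument gives both the global solution and its decay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem Formulation}

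Let $I=(-\ell,\ell)$. The vessel is a bounded connected open set $\mathcal V\subset\R^2$ with $\mathcal V\cap\{y_2\ge0\}=I\times[0,L)$. Its boundary is $C^2$ away from $(\pm\ell,L)$; see Remark \ref{rem:reading}(iii). The fluid fills
\[
\Om(t)=\big(\mathcal V\cap\{y_2\le0\}\big)\cup\{y_1\in I,\ 0<y_2<\zeta(y_1,t)\}.
\]
The graph of $\zeta$ is the free surface $\Sigma(t)$, and the rest of the boundary is the wall $\Sigma_s(t)$. A prime denotes differentiation on $I$. With $\D u=\nabla u+\nabla u^T$, $S(P,u)=P\,\Id-\mu\D u$ and $\Gamma(s)=\sigma s/\sqrt{1+s^2}$, the equations are
\begin{equation}\label{eq:ns}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u+\dive S(P,u)=0,\quad \dive u=0&&\text{in }\Om(t),\\
&S(P,u)\nu=\big(g\zeta-(\Gamma(\zeta'))'\big)\nu,\quad \p_t\zeta=u_2-u_1\zeta'&&\text{on }\Sigma(t),\\
&(S(P,u)\nu-\beta u)\cdot\tau=0,\quad u\cdot\nu=0&&\text{on }\Sigma_s(t),\\
&\mathscr W(\p_t\zeta)=[\![\gamma]\!]\mp\Gamma(\zeta')&&\text{at }\pm\ell.
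\end{aligned}\right.
\end{equation}
Here $\nu$ and $\tau$ are the outward unit normal and the unit tangent, $g,\mu,\sigma,\beta>0$, and $|[\![\gamma]\!]|<\sigma$. The response function $\mathscr W\in C^2(\R)$ is increasing, with $\mathscr W(0)=0$ and $\kappa:=\mathscr W'(0)>0$.

The boundary conditions in \eqref{eq:ns} go back to \cite[Ren-E]{RE}. Flows with the contact angle fixed at $\pi/2$ were treated in \cite[Schweizer]{S01} and \cite[Bodea]{Bo06}, and Stokes flow with a small fixed angle in \cite[Gnann et al.]{GKLMS}. For Stokes flow with a dynamic angle, stability is due to \cite[Guo-Tice]{GT18} and local existence to \cite[Tice-Zheng]{TZ}.

For \eqref{eq:ns} itself, global a priori estimates were proved in \cite[Guo-Tice]{GT24}. Solutions were then constructed in \cite[Guo-Tice-Wu-Yang-Zheng]{GTWYZ}, by a Galerkin scheme with a time-dependent basis, two smoothing parameters and nested contraction arguments, and were continued globally with the estimates of \cite{GT24}. That scheme is adapted to droplets in \cite[Yang]{Y}, and the a priori estimates are extended to three dimensions in \cite[Guo-Tice-Yang]{GTY}. The purpose of this paper is to prove the theorem of \cite{GTWYZ} by a direct perturbation argument.

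Fix an equilibrium $(0,P_0,\zeta_0)$ of \eqref{eq:ns} with $\zeta_0\in C^\infty(\bar I)$, $\min\zeta_0>0$ and $\zeta_0(\pm\ell)<L$ (see \cite{GT18}). Let $\Om$, $\Sigma$, $\Sigma_s$ be its domain, surface and wall, and let $\omega_{eq}\in(0,\pi)$ be the angle at the two corners of $\Om$. Write $\zeta=\zeta_0+\eta$ and $P=P_0+p$.

We flatten the domain as in \cite{GT24,GTWYZ}. Extend $\eta$ to $\R$ by a fixed linear operator that is bounded on the Sobolev spaces of order at most $3$. Let $\bar\eta(x)$ be the value at $(x_1,x_2-\zeta_0(x_1))$ of the Poisson integral of this extension in the lower half plane. Take a smooth $\phi$ with $\phi(s)=0$ for $s\le\frac14\min\zeta_0$ and $\phi(s)=s$ for $s\ge\frac12\min\zeta_0$, and set
\[
\theta=\theta[\eta]=\frac{\phi(x_2)}{\zeta_0(x_1)}\bar\eta,\quad \Phi(x)=(x_1,x_2+\theta),\quad J=1+\p_2\theta,\quad K=J^{-1},\quad \A=(\nabla\Phi)^{-T}.
\]
A subscript $\A$ on an operator means that $\p_i$ is replaced by $\A_{ij}\p_j$. Let $\mathcal N=(-\zeta',1)$ and $\mathcal G(\eta)=\Gamma(\zeta_0'+\eta')-\Gamma(\zeta_0')$. Pulled back by $\Phi$, the system \eqref{eq:ns} becomes
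\begin{equation}\label{eq:geo}
\left\{\begin{aligned}
&\p_tu-K\p_t\theta\,\p_2u+u\cdot\nabla_\A u+\dive_\A S_\A(p,u)=0,\quad\dive_\A u=0&&\text{in }\Om,\\
&S_\A(p,u)\mathcal N=\big(g\eta-\mathcal G(\eta)'\big)\mathcal N,\quad\p_t\eta=u\cdot\mathcal N&&\text{on }\Sigma,\\
&(S_\A(p,u)\nu-\beta u)\cdot\tau=0,\quad u\cdot\nu=0&&\text{on }\Sigma_s,\\
&\mathscr W(\p_t\eta)=\mp\mathcal G(\eta)&&\text{at }\pm\ell.
\end{aligned}\right.
\end{equation}

Let $M=K\nabla\Phi$ and define the Piola transform of $u$ by
\begin{equation}\label{eq:piola}
v=M^{-1}u=(\Id+\Xi[\eta])u,\qquad \Xi[\eta]=\begin{pmatrix}\p_2\theta[\eta]&0\\-\p_1\theta[\eta]&0\end{pmatrix}.
\end{equation}
Write $Bw=w|_\Sigma\cdot(-\zeta_0',1)$, viewed as a function on $I$. Then $J\dive_\A u=\dive v$ and $u\cdot\mathcal N=Bv$, and on $\Sigma_s$ the field $u$ is tangent exactly when $v$ is. So three of the conditions in \eqref{eq:geo} are linear in $v$:
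\begin{equation}\label{eq:constraints}
\dive v=0\ \text{in }\Om,\qquad v\cdot\nu=0\ \text{on }\Sigma_s,\qquad\p_t\eta=Bv\ \text{on }I.
\end{equation}

We identify $\R^2$ with the functions on $\{\pm\ell\}$ and write $[\varphi,\psi]=\varphi(\ell)\psi(\ell)+\varphi(-\ell)\psi(-\ell)$. Our test space is
\[
\T=\{w\in H^1(\Om;\R^2):\ w\cdot\nu=0\text{ on }\Sigma_s,\ Bw\in H^1(I)\},
\]
with norm $\|w\|_{H^1}+\|Bw\|_{H^1}$. Multiplying the momentum equation by $JMw$ and integrating by parts gives, for $w\in\T$,
\begin{equation}\label{eq:weak}
\begin{aligned}
&\int_\Om J\big(\p_tu-K\p_t\theta\,\p_2u+u\cdot\nabla_\A u\big)\cdot Mw+\frac\mu2J\,\D_\A u:\D_\A(Mw)-p\dive w\\
&\qquad+\beta\int_{\Sigma_s}Ju\cdot Mw+\int_I\big(g\eta\,Bw+\mathcal G(\eta)(Bw)'\big)+[\mathscr W(\p_t\eta),Bw]=0.
\end{aligned}
\end{equation}
For $(u,p,\eta)\in W^{2,q}\times W^{1,q}\times W^{3-1/q,q}$ with $q>1$, the integration by parts can be reversed. Taking $w$ supported in $\Om$, then near $\Sigma$ and $\Sigma_s$, and then near the corners, we see that \eqref{eq:constraints}--\eqref{eq:weak} are equivalent to \eqref{eq:geo}.

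\subsection{Main Theorem}

Let $\ep_{max}=\min\{1,\pi/\omega_{eq}-1\}$, and fix parameters
\[
0\le\alpha<\ep_-\le\ep_+<\ep_{max},\qquad q_\pm=\frac2{2-\ep_\pm}.
\]
Writing $\|\cdot\|_s$ for the $H^s$ norm on $\Om$ or $I$, we define the energy
\[
\begin{aligned}
\mathcal E&=\|u\|_{W^{2,q_+}}^2+\|p\|_{W^{1,q_+}}^2+\|\eta\|_{W^{3-1/q_+,q_+}}^2+\sum_{j=0}^2\big(\|\p_t^ju\|_0^2+\|\p_t^j\eta\|_1^2\big)\\
&\quad+\sum_{j=0}^1\big(\|\p_t^ju\|_{1+\ep_-/2}^2+\|\p_t^jp\|_0^2+\|\p_t^j\eta\|_{3/2+(\ep_--\alpha)/2}^2\big)
\end{aligned}
\]
and the dissipation
\[
\begin{aligned}
\mathcal D&=\|u\|_{W^{2,q_+}}^2+\|p\|_{W^{1,q_+}}^2+\|\eta\|_{W^{3-1/q_+,q_+}}^2+\|\p_tu\|_{W^{2,q_-}}^2+\|\p_tp\|_{W^{1,q_-}}^2+\|\p_t\eta\|_{W^{3-1/q_-,q_-}}^2\\
&\quad+\sum_{j=0}^2\big(\|\p_t^ju\|_1^2+\|\p_t^ju\|_{L^2(\Sigma_s)}^2+\|\p_t^j\eta\|_{3/2-\alpha}^2+|\p_t^{j+1}(\eta|_{\pm\ell})|^2\big)+\|\p_t^3\eta\|_{1/2-\alpha}^2.
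\end{aligned}
\]
The initial data consist of $\p_t^ju(0)$ and $\eta^{(j)}=\p_t^j\eta(0)$ for $j=0,1,2$, together with $p(0)$ and $\p_tp(0)$. They determine $v^{(j)}=\p_t^jv(0)$ through \eqref{eq:piola} and the Leibniz rule.

\begin{definition}\label{def:compat}
The data are \emph{compatible} if the following conditions hold.
\begin{enumerate}
\item[(a)] For $j=0,1,2$ we have $\int_I\eta^{(j)}=0$, $\dive v^{(j)}=0$, and $v^{(j)}\cdot\nu=0$ on $\Sigma_s$. For $j=0,1$ we have $Bv^{(j)}=\eta^{(j+1)}$.
\item[(b)] The identity \eqref{eq:weak} and its formal time derivative hold at $t=0$.
\end{enumerate}
The conditions on $v^{(2)}\in L^2$ mean that it lies in
\[
H=\Big\{z\in L^2(\Om;\R^2):\ \int_\Om z\cdot\nabla\pi=0\text{ for all }\pi\in H^1(\Om)\text{ with }\pi|_\Sigma=0\Big\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
There are $\delta_0,\lambda,C>0$ with the following property. For all compatible data with $\sqrt{\mathcal E(0)}\le\delta_0$, the system \eqref{eq:geo} has a solution on $[0,\infty)$ that attains the data and satisfies
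\begin{equation}\label{eq:main}
\sup_{t\ge0}e^{2\lambda t}\mathcal E(t)+\int_0^\infty e^{2\lambda t}\mathcal D(t)\,dt\le C\mathcal E(0).
\end{equation}
Any solution on an interval $[0,T]$ with $\sup_{[0,T]}\mathcal E+\int_0^T\mathcal D<\infty$ and the same $u(0)$ and $\eta(0)$ coincides with it.
\end{theorem}

The quantities $\p_t^2u$, $\p_t^2\eta$ and $\p_tp$ attain their data as weakly continuous functions of $t$ with values in $L^2$, $H^1$ and $L^2$. Theorem \ref{thm:main} contains \cite[Theorem 1.1]{GTWYZ}. It also allows $\alpha=0$, $\ep_-=\ep_+$ and $\ep_{max}=1$, and it drops the hypothesis made there on $\|\p_t^2\eta(0)\|_{W^{2-1/q_+,q_+}}$.

\begin{remark}\label{rem:reading}
Three points in the statement of \cite{GTWYZ} need interpretation.

(i) The energy as printed there also contains $\|\p_t^ip\|_{W^{1,q_+}}$ for $i=1,2$. We treat this as a misprint and do not claim those bounds. Indeed, $\p_t^2p(0)$ is not among the data, and the functional estimated in \cite[Section 6]{GTWYZ} is the one above; compare also \cite{Y}.

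(ii) Condition (a) is the one displayed in \cite{GTWYZ}, whose $D_t^ju(0)$ equals $M(0)v^{(j)}$. Its remaining line, $Bv^{(2)}=\p_t^3\eta(0)$, only defines $\p_t^3\eta(0)$. Condition (b) is imposed in Appendix B of that paper. It cannot be omitted, since the initial values of any solution satisfy it.

(iii) The smoothness of the bottom of the vessel matters only for the stationary estimate in Theorem \ref{thm:stokes}, which we take from \cite{GT24}, as does \cite{GTWYZ}. That estimate is published for $C^2$ walls, but slightly more is implicit in it. If $v\in W^{2,q}$ and $v\cdot\nu=0$, then differentiation along the wall shows that the curvature times $v\cdot\tau$ lies in $W^{1-1/q,q}$; compare \cite{BS}. Here and in those papers, the hypothesis on the wall must therefore be read as including this much regularity of the curvature. For a $C^3$ wall the issue does not arise.
\end{remark}

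\subsection{Methodology}

The proof has three ingredients.

\idea{Fixed function spaces}
We take $v$ as the unknown. The constraints and the test space then do not depend on the solution, and we can perturb from the linearization at equilibrium. This is the strategy of \cite[Beale]{Be} for surface waves without contact points. The matrix $M$ is also used in \cite{GT18,GT24,GTWYZ}. The only variable coefficient that we keep in the linear problem is the one multiplying $\p_tv$.

\idea{Dissipation without loss}
After two time derivatives, the capillary nonlinearity contributes a term $\int_I\rho\,\p_t^2\eta'\,(Bw)'$ with a small coefficient $\rho$. To be treated as a force, it must be bounded by $\|w\|_1+|Bw|_{\pm\ell}|$, the norm of $w$ that the dissipation controls. The estimate $\p_t^2\eta\in L^2H^{3/2-\alpha}$ of \cite{GT24} is too weak for this, and \cite{GTWYZ} build the term into their linear problem instead.

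We prove that $\p_t^2\eta'$ lies in $L^2Y$, where $Y$ is $H^{1/2}_{00}$ plus the affine functions. This gives exactly the required bound. As in \cite{GT18,GT24}, we test the equation with divergence-free extensions of surface functions. The new step is Lemma \ref{lem:key}. At time frequency $\omega$, the momentum equation controls the surface modes above $|\omega|^{8/9}$, and the kinematic equation controls those below $|\omega|$. The overlap of the two ranges compensates for a logarithm created by the contact points.

\idea{Prescribing only the highest time derivatives}
We solve for the second time derivative of the solution and integrate back from $t=\infty$. The iterates then have no compatibility conditions to satisfy. At the end, uniqueness for two stationary problems shows that the lower-order initial values are the prescribed ones. The observation that $\p_t^2u(0)$ and $\p_t^2\eta(0)$ determine the other data comes from \cite[Appendix B]{GTWYZ}.

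\smallskip
Apart from textbook results, the only theorem we quote is Theorem \ref{thm:stokes}, on the stationary constant-coefficient Stokes system in $\Om$.

\section{Functional Settings and Basic Estimates}

\subsection{Notation and Standard Facts}

Fix $\ep\in(0,\ep_{max})$ and $q=2/(2-\ep)\in(1,2)$. We write $(\cdot,\cdot)$ for $L^2$ inner products and a dot for $\p_t$. A ring, as in $\mathring H^1$, indicates mean zero on $I$. Implicit constants depend only on the parameters of the problem. For a Banach space $X$, we say $f\in L^r_\lambda X$ if $e^{\lambda t}f\in L^r(0,\infty;X)$, and we define $H^1_\lambda X$ in the same way.

We use the Sobolev embeddings
\begin{equation}\label{eq:embed}
W^{2,q}(\Om)\subset H^{1+\ep}(\Om),\qquad H^{3/2}(I)\subset W^{2-1/q,q}(I)\subset H^{1/2+\ep}(I).
\end{equation}
On $\Om$ we also have $W^{2,q}\subset L^\infty$, $W^{1,q}\subset L^{2q/(2-q)}$, and $H^1\subset L^r$ for $r<\infty$. By H\"older's inequality, the following products are therefore continuous:
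\begin{equation}\label{eq:prod}
\begin{gathered}
W^{2,q}\cdot X\subset X\quad\text{for }X=W^{2,q},\,H^1,\,W^{1,q},\,L^2,\,L^q,\\
W^{1,q}\cdot H^1\subset L^2,\qquad W^{1,q}\cdot L^2\subset L^q,\qquad H^1\cdot L^2\subset L^q.
\end{gathered}
\end{equation}
The usual bounds for the Poisson integral give, for $r\in\{q,2\}$ and $j=1,2,3$,
\begin{equation}\label{eq:theta}
\|\theta[\eta]\|_{W^{j,r}(\Om)}\ls\|\eta\|_{W^{j-1/r,r}(I)}.
\end{equation}

Let $V=\{v\in H^1(\Om;\R^2):\dive v=0,\ v\cdot\nu=0\text{ on }\Sigma_s\}$ and $\T_\sigma=\T\cap V$. The map $B:V\to\mathring H^{1/2}(I)$ is bounded. With $a=\sigma(1+|\zeta_0'|^2)^{-3/2}$, set
\[
((v,w))=\frac\mu2\int_\Om\D v:\D w+\beta\int_{\Sigma_s}v\cdot w,\qquad(\eta,\varphi)_{1,\Sigma}=\int_Ig\eta\varphi+a\eta'\varphi'.
\]
Korn's inequality and $\beta>0$ give $((v,v))\gtrsim\|v\|_1^2$.

The map $\dive:\T\to L^2(\Om)$ is onto. Functions of mean zero are reached by Bogovskii's theorem \cite[Section III.3]{Ga}, and the field $(0,\phi(x_2))\in\T$ has divergence of nonzero mean. Hence every $\mathcal R\in\T^*$ that vanishes on $\T_\sigma$ has a unique \emph{pressure} $p\in L^2$, which satisfies
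\begin{equation}\label{eq:pressure}
\langle\mathcal R,w\rangle=(p,\dive w)\quad\text{for }w\in\T,\qquad\|p\|_0\ls\|\mathcal R\|_{\T^*}.
\end{equation}

\subsection{The Slope Space}

For $j\ge1$ let
\[
r_j=\frac{j\pi}{2\ell},\qquad s_j(x)=\ell^{-1/2}\sin r_j(x+\ell),\qquad c_j(x)=\ell^{-1/2}\cos r_j(x+\ell).
\]
These are orthonormal bases of $L^2(I)$ and $\mathring L^2(I)$. We recall two consequences of interpolation \cite[Chapter 1, Sections 9 and 11]{LM}. First, $\|\varphi\|_{1/2}^2\asymp\sum_jj(\varphi,c_j)^2$ for $\varphi$ of mean zero. Second, the space $H^{1/2}_{00}(I)=[H^1_0,L^2]_{1/2}$ has the equivalent norms
\[
\|k\|_{H^{1/2}_{00}}^2\asymp\sum_jj(k,s_j)^2\asymp\|k\|_{1/2}^2+\int_I\frac{k^2\,dx}{\ell-|x|}.
\]

This space contains no nonzero affine function, so we may form the direct sum
\[
Y=H^{1/2}_{00}(I)\oplus\{\text{affine functions}\}\subset H^{1/2}(I).
\]
For $k\in Y$, let $k_\pm$ be the values at $\pm\ell$ of its affine part. For $k\in L^2(I)$ and $d=(d_+,d_-)\in\R^2$, define
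\begin{equation}\label{eq:Lambda}
\Lambda_j(k,d)=\int_Ikc_j'-\chi_j(d),\qquad\chi_j(d)=d_+c_j(\ell)-d_-c_j(-\ell)=\frac{(-1)^jd_+-d_-}{\sqrt\ell}.
\end{equation}

\begin{lemma}\label{lem:Y}
Let $s>1/2$.
\begin{enumerate}
\item[(i)] $H^s(I)\subset Y$, and $\|\rho k\|_Y\ls\|\rho\|_s\|k\|_Y$.
\item[(ii)] If $k\in Y$ and $\varphi\in H^1(I)$, then $\big|\int_Ik\varphi'-k_+\varphi(\ell)+k_-\varphi(-\ell)\big|\ls\|k\|_Y\|\varphi\|_{1/2}$.
\item[(iii)] If $k\in L^2(I)$ and $d\in\R^2$, then $\|k\|_Y^2\ls|d|^2+\sum_jj^{-1}\Lambda_j(k,d)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function in $H^s$ is H\"older continuous, so it lies in $H^{1/2}_{00}$ once its affine interpolant is subtracted. Multiplication by $\rho\in H^s$ is bounded on $H^{1/2}$ and on $L^2(dx/(\ell-|x|))$, and it maps affine functions into $H^s$. This proves (i).

For (ii), write $k=k_\circ+l$ with $l$ affine. Since $c_j'=-r_js_j$, the quantity to be estimated is
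\[
-\sum_jr_j(k_\circ,s_j)(\varphi,c_j)-l'\int_I\varphi,
\]
and the Cauchy-Schwarz inequality applies.

For (iii), let $l$ be the affine function with $l(\pm\ell)=d_\pm$. Then $\int_Ilc_j'=\chi_j(d)$, so $\Lambda_j(k,d)=-r_j(k-l,s_j)$.
\end{proof}

\subsection{Divergence-Free Extensions}

\begin{lemma}\label{lem:ext}
There are $w_j\in\T_\sigma$ with $Bw_j=c_j$ such that $E\varphi=\sum_j(\varphi,c_j)w_j$ satisfies $\|E\varphi\|_1\ls\|\varphi\|_{1/2}$ for $\varphi\in\mathring H^{1/2}(I)$, and
\begin{equation}\label{eq:gain}
\sum_jj^{5/4}(z,w_j)^2\ls\|z\|_{L^4(\Om)}^2.
\end{equation}
Moreover, $\T_\sigma$ is dense in $H$.
\end{lemma}

\begin{proof}
Let $y=x_2-\zeta_0(x_1)$. Take a smooth cutoff $\psi(y)$ with $\psi(0)=1$ that vanishes for $y\le-\frac12\min\zeta_0$. In the channel set
\[
\Psi_j=r_j^{-1}\psi(y)e^{r_jy}s_j(x_1),\qquad w_j=(-\p_2\Psi_j,\p_1\Psi_j),
\]
and extend by zero to the rest of $\Om$. Then $w_j$ is divergence free. It is tangent to the wall because $s_j(\pm\ell)=0$. Also, $Bw_j$ is the derivative of $\Psi_j|_\Sigma=s_j/r_j$, which is $c_j$.

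In the coordinates $(x_1,y)$, any fixed derivative of the $\Psi_j$ gives an orthogonal family on each line $y=\text{const}$. For a finite sum $w=\sum\varphi_jw_j$, integration in $y$ therefore yields
\[
\|w\|_1^2\ls\sum_jj\varphi_j^2,\qquad\int|y|^{1/4}|w|^2\ls\sum_jj^{-5/4}\varphi_j^2.
\]
The first inequality is the bound for $E$. Since $|y|^{-1/8}$ is in $L^4$, the second gives $|(z,w)|\ls\|z\|_{L^4}(\sum j^{-5/4}\varphi_j^2)^{1/2}$. This is the dual form of \eqref{eq:gain}.

Finally, let $z\in H$ be orthogonal to $\T_\sigma$. Testing with compactly supported fields gives $z=\nabla\pi$ with $\pi\in H^1$ \cite[Section III.1]{Ga}. Then $0=(z,w_j)=\int_I\pi|_\Sigma\,c_j$ for every $j$, so we may take $\pi|_\Sigma=0$. The definition of $H$ now gives $z=0$.
\end{proof}

\subsection{States and Forces}

A state is a triple $U=(v,b,\eta)$, where $b\in\R^2$ stands for the velocities of the two contact points. We keep $b$ as a separate unknown because $Bv\in H^{1/2}$ has no endpoint values. The weak and strong state spaces are
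\[
\X_0=V\times\R^2\times\{\eta\in\mathring H^1(I):\eta'\in Y\},\qquad\X_1=(V\cap W^{2,q})\times\R^2\times\mathring W^{3-1/q,q}(I).
\]
In $\X_0$ the surface has norm $\|\eta'\|_Y\gtrsim\|\eta\|_{3/2}$. By \eqref{eq:embed} and Lemma \ref{lem:Y}(i), $\X_1$ embeds compactly in $\X_0$. The linearized operator is
\[
\langle\cL U,w\rangle=((v,w))+\kappa[b,Bw]+(\eta,Bw)_{1,\Sigma},\qquad w\in\T.
\]

A force is a tuple $\ff=(f,F,h,k,d)$ in one of the spaces
\[
\begin{aligned}
\F_0&=L^q(\Om)\times L^2(\Om)\times H^1(\Om)\times Y\times\R^2,\\
\F_1&=L^q(\Om)\times W^{1,q}(\Om)\times H^1(\Om)\times W^{2-1/q,q}(I)\times\R^2\ \subset\ \F_0.
\end{aligned}
\]
Here $f$ and $h$ are vector fields and $F$ is a matrix field. With $(\nabla w)_{il}=\p_lw_i$, a force acts on $\T$ by
\[
\langle\ff,w\rangle=\int_\Om(f\cdot w+F:\nabla w)+\int_{\Sigma_s}h\cdot w+\int_Ik(Bw)'+[d,Bw].
\]
A vector field $f\in L^q$ is identified with the force $(f,0,0,0,0)$. Set $d^*_\pm=d_\pm\pm k_\pm$. Then Lemma \ref{lem:Y}(ii) gives
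\begin{equation}\label{eq:force}
|d^*|\ls\|\ff\|_{\F_0},\qquad\big|\langle\ff,w\rangle-[d^*,Bw]\big|\ls\|\ff\|_{\F_0}\|w\|_1.
\end{equation}

\begin{lemma}\label{lem:test}
Let $U=(v,b,\eta)\in V\times\R^2\times\mathring H^1$ and $\ff\in\F_0$. There are $\tilde d\in\R^2$ and numbers $f_j$, depending linearly on $(U,\ff)$, such that
\[
\langle\cL U-\ff,w_j\rangle=\Lambda_j(a\eta',\tilde d)-f_j,\qquad|\tilde d|^2+\sum_jj^{-1}f_j^2\ls\|v\|_1^2+|b|^2+\|\eta\|_0^2+\|\ff\|_{\F_0}^2.
\]
\end{lemma}

\begin{proof}
Take $\tilde d_\pm=\pm(d^*_\pm-\kappa b_\pm)$ and $f_j=\langle\ff,w_j\rangle-[d^*,c_j]-((v,w_j))-g(\eta,c_j)$. The identity follows from the definitions. The bound follows by duality from \eqref{eq:force} and $\|\sum\varphi_jw_j\|_1^2\ls\sum j\varphi_j^2$.
\end{proof}

\section{The Linear System}

\subsection{Elliptic Estimates}

The next statement is the case $\eta=0$ of \cite[Theorem 4.7]{GT24}. It rests on the corner exponents computed in \cite[Orlt-S\"andig]{OS}, and it is the source of the restriction $\ep<\ep_{max}$.

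\begin{theorem}\label{thm:stokes}
Let $f\in L^q(\Om)$, $\varphi\in\mathring W^{2-1/q,q}(I)$, $h_1\in W^{1-1/q,q}(\Sigma)$ and $h_2\in W^{1-1/q,q}(\Sigma_s)$. Then the problem
\[
\left\{\begin{aligned}
&\dive S(p,v)=f,\quad\dive v=0&&\text{in }\Om,\\
&Bv=\varphi,\quad S(p,v)\nu\cdot\tau=h_1&&\text{on }\Sigma,\\
&v\cdot\nu=0,\quad(S(p,v)\nu-\beta v)\cdot\tau=h_2&&\text{on }\Sigma_s
\end{aligned}\right.
\]
has a unique solution $(v,p)\in W^{2,q}\times W^{1,q}$ with $\int_\Om p=0$. Its norm is bounded by a constant times the sum of the norms of the data.
\end{theorem}

\begin{lemma}\label{lem:ell}
Suppose that $U=(v,b,\eta)\in V\times\R^2\times\mathring H^1$ and $\ff\in\F_0$ satisfy $\cL U=\ff$ on $\T_\sigma$.
\begin{enumerate}
\item[(i)] If $Bv=0$ and $b=0$, then $\|U\|_{\X_0}\ls\|\ff\|_{\F_0}$.
\item[(ii)] If $\ff\in\F_1$ and $Bv\in H^{3/2}$, then $U$ and the pressure $p$ of $\cL U-\ff$ satisfy
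\[
\|U\|_{\X_1}+\|p\|_{W^{1,q}}\ls\|\ff\|_{\F_1}+\|Bv\|_{3/2}+|b|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Testing with $v$ bounds $\|v\|_1$, and then testing with $E\eta$ bounds $\|\eta\|_1$. Lemmas \ref{lem:test} and \ref{lem:Y}(iii) now bound $\|a\eta'\|_Y$, and Lemma \ref{lem:Y}(i) bounds $\|\eta'\|_Y$.

(ii) Use Theorem \ref{thm:stokes} to find $(\tilde v,\tilde p)$ with $\tilde v\in V$ and $B\tilde v=Bv$ such that $\Pi=S(\tilde p,\tilde v)+F$ satisfies
\[
\dive\Pi=f\ \text{in }\Om,\qquad\Pi\nu\cdot\tau=0\ \text{on }\Sigma,\qquad(\Pi\nu-\beta\tilde v+h)\cdot\tau=0\ \text{on }\Sigma_s.
\]
Next solve the Neumann problem
\[
g\tilde\eta-(a\tilde\eta'-k)'=\Pi\nu\cdot\nu\ \text{on }I,\qquad\pm(a\tilde\eta'-k)(\pm\ell)=d_\pm-\kappa b_\pm.
\]
Its right side lies in $W^{1-1/q,q}$, so $\tilde\eta\in W^{3-1/q,q}$. Adding a constant $c$ to $\tilde p$ adds $c/g$ to $\tilde\eta$, and we choose $c$ so that $\tilde\eta$ has mean zero.

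The state $\tilde U=(\tilde v,b,\tilde\eta)$ and $\tilde p$ obey the stated bound. Integration by parts gives $\langle\cL\tilde U-\ff,w\rangle=(\tilde p,\dive w)$ for $w\in\T$. Part (i), applied to $U-\tilde U$, shows that $U=\tilde U$. Hence also $p=\tilde p$.
\end{proof}

\subsection{An Interpolation Lemma}

\begin{lemma}\label{lem:key}
Let $k\in L^2(0,\infty;L^2(I))$ and $d\in L^2(0,\infty;\R^2)$, and put $k_j=(k,s_j)$. Suppose that $\Lambda_j(k,d)=\dot P_j+f_j$ for every $j$, where
\[
\mathcal I:=\int_0^\infty\Big(|d|^2+\sum_j\big(j^{-1}\dot k_j^2+j^{-1}f_j^2+j^{5/4}P_j^2\big)\Big)dt<\infty.
\]
Then $\int_0^\infty\|k\|_Y^2\,dt\ls\mathcal I$.
\end{lemma}

\begin{proof}
Extend $P_j$ to $t<0$ by $3P_j(-t)-2P_j(-2t)$. Extend $k$ by $-3k(-t)+4k(-2t)$, and extend $d$ and $f_j$ in the same way as $k$. Then $P_j$ and $k_j$ are continuous across $t=0$, the equations hold on $\R$, and $\mathcal I$ grows by at most a constant factor.

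Take the Fourier transform in time and set
\[
\iota(\omega)=|\hat d|^2+\sum_j\big(j^{-1}\omega^2|\hat k_j|^2+j^{-1}|\hat f_j|^2+j^{5/4}|\hat P_j|^2\big),
\]
so that $\int\iota\,d\omega\ls\mathcal I$. We have two formulas for $\hat\Lambda_j$:
\[
\hat\Lambda_j=i\omega\hat P_j+\hat f_j,\qquad\hat\Lambda_j=-r_j\hat k_j-\chi_j(\hat d).
\]
If $j\ge|\omega|^{8/9}$, then $j^{-1}\omega^2\le j^{5/4}$. If $j\le|\omega|$, then $r_j\ls|\omega|$. Therefore
\begin{equation}\label{eq:ranges}
\sum_{j\ge|\omega|^{8/9}}j^{-1}|\hat\Lambda_j|^2\ls\iota,\qquad\sum_{j\le|\omega|}j^{-1}|\hat\Lambda_j+\chi_j(\hat d)|^2\ls\iota.
\end{equation}

By \eqref{eq:Lambda}, $|\chi_j(\hat d)|^2+|\chi_{j+1}(\hat d)|^2=2|\hat d|^2/\ell$. For $|\omega|$ above a fixed constant, comparing the two bounds in \eqref{eq:ranges} on their common range gives
\[
|\hat d|^2\log|\omega|\ls\sum_{|\omega|^{8/9}\le j\le|\omega|}j^{-1}|\chi_j(\hat d)|^2\ls\iota.
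\]
For the remaining $\omega$ we simply use $|\hat d|^2\le\iota$. In either case,
\[
\sum_{j\le|\omega|}j^{-1}|\chi_j(\hat d)|^2\ls|\hat d|^2\log(2+|\omega|)\ls\iota.
\]
Together with \eqref{eq:ranges}, this shows that $\sum_jj^{-1}|\hat\Lambda_j|^2\ls\iota$. Plancherel's theorem and Lemma \ref{lem:Y}(iii) finish the proof.
\end{proof}

\subsection{Construction of Weak Solutions}

Let $m$ be a symmetric matrix field that is continuous in $t$ with values in $L^\infty(\Om)$, and assume
\begin{equation}\label{eq:m}
\|m-\Id\|_{L^\infty L^\infty}+\|\dot m\|_{L^\infty L^2}\le\delta_1.
\end{equation}
We study the problem
\begin{equation}\label{eq:lin}
\p_t(mz)+\cL Z=\ff\ \text{on }\T_\sigma,\qquad\dot\xi=Bz,\qquad\p_t(\xi|_{\pm\ell})=b,\qquad(z,\xi)(0)=(z_0,\xi_0).
\end{equation}
A \emph{weak solution} is a triple $Z=(z,b,\xi)\in L^2_{loc}([0,\infty);V\times\R^2\times\mathring H^1)$ such that, for a.e.\ $t$ and all $w\in\T_\sigma$,
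\begin{equation}\label{eq:linweak}
\begin{gathered}
(m(t)z(t),w)+\int_0^t\langle\cL Z-\ff,w\rangle=(m(0)z_0,w),\\
\xi(t)=\xi_0+\int_0^tBz,\qquad\xi(t)|_{\pm\ell}=\xi_0|_{\pm\ell}+\int_0^tb.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:lin}
There are $\delta_1,\lambda>0$ such that the following holds under \eqref{eq:m}. For $z_0\in H$, $\xi_0\in\mathring H^1$ and $\ff\in L^2_\lambda\F_0$, the problem \eqref{eq:lin} has a unique weak solution. The pair $(z,\xi)$ is weakly continuous in $H\times\mathring H^1$ with initial value $(z_0,\xi_0)$, and
\begin{equation}\label{eq:linest}
\|z\|_{L^\infty_\lambda L^2}+\|\xi\|_{L^\infty_\lambda H^1}+\|Z\|_{L^2_\lambda\X_0}\ls\|z_0\|_0+\|\xi_0\|_1+\|\ff\|_{L^2_\lambda\F_0}.
\end{equation}
The same is true on any finite interval $[0,T]$, with the same constants.
\end{proposition}

\begin{proof}
Since $H^1\subset L^4$, we can fix $\delta_1$ so small that $\frac12\Id\le m\le2\,\Id$ and $|(\dot mw,w)|\le((w,w))$ for $w\in V$.

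\step{Step 1 -- Uniqueness}
We use the classical device for second-order equations \cite[Chapter 3, Section 8]{LM}. Suppose that the data and the force vanish, and let $X=\int_0^tz$ and $\Theta=\int_0^t\xi$. Since $BX=\xi\in H^1$, we may take $w=X(t)$ in \eqref{eq:linweak}. This gives
\[
\frac12\frac d{dt}\big((mX,X)+(\Theta,\Theta)_{1,\Sigma}\big)=\frac12(\dot mX,X)-((X,X))-\kappa[\xi,\xi]\le0.
\]
Hence $Z=0$. The argument works on any interval $[0,T]$. The last assertion of the proposition will therefore follow by extending $m$ by $m(T)$ and $\ff$ by zero.

\step{Step 2 -- Galerkin Approximation and Decay}
Let $V_n$ be spanned by $w_1,\dots,w_n$ and the first $n$ terms of a sequence dense in $\{w\in V:Bw=0\}$. Every $w\in\T_\sigma$ equals $EBw+(w-EBw)$, so $\bigcup V_n$ is dense in $\T_\sigma$, and hence in $H$.

Solve the linear ODE for $z(t)\in V_n$ and $\xi(t)\in\operatorname{span}\{c_1,\dots,c_n\}$ given by $\dot\xi=Bz$ and the first equation of \eqref{eq:lin} tested on $V_n$, with $b=Bz|_{\pm\ell}$. As initial values take the $L^2$ projections of $z_0$ and $\xi_0$. These converge in $L^2$ and $H^1$, respectively. Both $z$ and $E\xi$ lie in $V_n$, and testing with them gives
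\begin{align*}
\frac12\frac d{dt}\big((mz,z)+(\xi,\xi)_{1,\Sigma}\big)+((z,z))+\kappa|b|^2&=\langle\ff,z\rangle-\frac12(\dot mz,z),\\
\frac d{dt}(mz,E\xi)+(\xi,\xi)_{1,\Sigma}&=(mz,EBz)-((z,E\xi))-\kappa[b,\xi]+\langle\ff,E\xi\rangle.
\end{align*}
By \eqref{eq:force}, $|\langle\ff,z\rangle|\ls\|\ff\|_{\F_0}(\|z\|_1+|b|)$. By \eqref{eq:force} and Lemma \ref{lem:ext}, the right side of the second identity is at most $\frac12(\xi,\xi)_{1,\Sigma}+C(\|z\|_1^2+|b|^2+\|\ff\|_{\F_0}^2)$.

As for a damped wave equation, we add a small multiple $\epsilon$ of the second identity to the first. The functional
\[
\mathcal Y=\tfrac12(mz,z)+\tfrac12(\xi,\xi)_{1,\Sigma}+\epsilon(mz,E\xi)
\]
is comparable to $\|z\|_0^2+\|\xi\|_1^2$. For suitable $\lambda,c>0$ independent of $n$, it satisfies
\[
\dot{\mathcal Y}+2\lambda\mathcal Y+c\big(\|z\|_1^2+|b|^2+\|\xi\|_1^2\big)\le C\|\ff\|_{\F_0}^2.
\]

\step{Step 3 -- Passing to the Limit}
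Multiply this inequality by $e^{2\lambda t}$, integrate, and take weak limits as $n\to\infty$. We obtain a weak solution that satisfies \eqref{eq:linest} with $V\times\R^2\times H^1$ in place of $\X_0$.

By \eqref{eq:linweak}, $\xi$ is weakly continuous in $H^1$ and $P_Hmz$ is weakly continuous in $H$, where $P_H$ is the orthogonal projection onto $H$. The operator $P_Hm(t)$ is invertible on $H$ and norm continuous in $t$. So $z$ is weakly continuous, and $z(0)=z_0$.

\step{Step 4 -- Improved Bound for $\xi$}
Let $k=a\xi'$ and $P_j=-(mz,w_j)$. Lemma \ref{lem:test} and the equation tested with $w_j$ give $\Lambda_j(k,\tilde d)=\dot P_j+f_j$, together with a bound for $\tilde d$ and $f_j$. By \eqref{eq:gain}, $\sum j^{5/4}P_j^2\ls\|z\|_1^2$.

It remains to estimate $\dot k_j=-\int_IBz\,(as_j)'$. If $\vartheta$ is a finite sine sum, then $(a\vartheta)_\pm=0$. Lemma \ref{lem:Y}(i)--(ii) therefore gives
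\[
\Big|\int_I\varphi\,(a\vartheta)'\Big|\ls\|\varphi\|_{1/2}\|\vartheta\|_{H^{1/2}_{00}},
\]
first for $\varphi\in H^1$, and then for $\varphi\in H^{1/2}$ by density. Taking $\varphi=Bz$, we get $\sum j^{-1}\dot k_j^2\ls\|z\|_1^2$.

Now apply Lemma \ref{lem:key} to $e^{\lambda t}k$, $e^{\lambda t}\tilde d$, $e^{\lambda t}P_j$ and $e^{\lambda t}(f_j-\lambda P_j)$. By Step 3, $\mathcal I^{1/2}$ is bounded by the right side of \eqref{eq:linest}. The same bound follows for $a\xi'$ in $L^2_\lambda Y$, and then for $\xi'$ by Lemma \ref{lem:Y}(i).
\end{proof}

\section{Global Well-Posedness of the Nonlinear System}

\subsection{Forcing Term Estimates}

For $U=(v,b,\eta)\in\X_1$ with $\eta$ small, define
\[
u=Mv,\qquad m(U)=JM^TM,\qquad G=\mu J(\D_\A u)\A.
\]
Under \eqref{eq:constraints} we have $\p_t\theta=\theta[Bv]$ and $\dot u=M\dot v-M\Xi[Bv]u$. Also, $Ju\cdot\nabla_\A u=v\cdot\nabla u$, and the viscous integrand in \eqref{eq:weak} is $G:\nabla(Mw)$. With $b=\dot\eta|_{\pm\ell}$, the identity \eqref{eq:weak} therefore reads
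\begin{equation}\label{eq:abstract}
\langle m(U)\dot v+\cL U-\Q(U),w\rangle=(p,\dive w),\qquad w\in\T,
\end{equation}
where $\Q(U)=(f,F,h,k,d)$ has the components
\[
\begin{gathered}
f_i=\big(M^T\{JM\Xi[Bv]u+\theta[Bv]\p_2u-v\cdot\nabla u\}\big)_i-\sum_{j,l}G_{jl}\p_lM_{ji},\qquad F=\mu\D v-M^TG,\\
h=\beta(\Id-m)v,\qquad k=a\eta'-\mathcal G(\eta),\qquad d_\pm=\kappa b_\pm-\mathscr W(b_\pm).
\end{gathered}
\]
Each component vanishes to second order at $U=0$.

\begin{lemma}\label{lem:nonlin}
On a small ball $\mathcal O$ about $0$ in $\X_1$, the maps $\Q:\mathcal O\to\F_1$ and $m:\mathcal O\to W^{2,q}$ are $C^2$ with bounded derivatives. The formulas for their first derivatives also define bounded operators
\[
D\Q(U):\X_0\to\F_0,\qquad Dm(U):\X_0\to H^1.
\]
In the operator norm, these are $C^1$ functions of $U\in\mathcal O$ with bounded derivatives. Finally, $m(0)=\Id$, $\Q(0)=0$ and $D\Q(0)=0$.
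\end{lemma}

\begin{proof}
Call the entries of $v$, $\nabla\theta[\eta]$ and $\theta[Bv]$ factors of type I. Call the entries of $\nabla v$, $\nabla^2\theta[\eta]$ and $\nabla\theta[Bv]$ factors of type II. All of them are linear in $U$. By \eqref{eq:theta} and the trace theorem, type I factors are bounded from $\X_1$ to $W^{2,q}$ and from $\X_0$ to $H^1$. Type II factors are bounded from $\X_1$ to $W^{1,q}$ and from $\X_0$ to $L^2$. Moreover, $K=(1+\p_2\theta)^{-1}$ is an analytic function of small $U$ with values in the Banach algebra $W^{2,q}$, and its derivative is $-K^2$ times a type I factor.

Every term of $m$, $h$, $F$ and $f$ is a constant times a power of $K$ times a product of such factors. There is no type II factor in $m$ or $h$, at most one in $F$, and at most two in $f$. By \eqref{eq:prod}, these maps are analytic on $\mathcal O$ with values in $W^{2,q}$, $W^{2,q}$, $W^{1,q}$ and $L^q$, respectively.

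In a derivative in the direction $Z\in\X_0$, exactly one factor is formed from $Z$. The other factors are analytic functions of $U\in\mathcal O$. The products that occur are
\[
\begin{aligned}
m,\ h:&\quad W^{2,q}\cdot H^1\subset H^1,\\
F:&\quad W^{2,q}\cdot L^2\subset L^2,\qquad W^{1,q}\cdot H^1\subset L^2,\\
f:&\quad W^{1,q}\cdot L^2\subset L^q,\qquad W^{1,q}\cdot W^{1,q}\cdot H^1\subset L^q,
\end{aligned}
\]
and all are continuous by \eqref{eq:prod}.

By the binomial series, $k$ is an analytic function of small $\eta'$ in the Banach algebra $W^{2-1/q,q}(I)$. Its derivative is multiplication by an element of this algebra that depends analytically on $\eta'$. Such multipliers act boundedly on $Y$, by \eqref{eq:embed} and Lemma \ref{lem:Y}(i). Finally, $d$ is a $C^2$ function of $b\in\R^2$.
\end{proof}

In particular, for $U,\tilde U\in\mathcal O$ and $i=0,1$,
\begin{equation}\label{eq:lip}
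\begin{gathered}
\|D\Q(U)Z\|_{\F_i}\ls\|U\|_{\X_1}\|Z\|_{\X_i},\qquad\|m(U)-m(\tilde U)\|_1\ls\|U-\tilde U\|_{\X_0},\\
\|\Q(U)-\Q(\tilde U)\|_{\F_i}\ls(\|U\|_{\X_1}+\|\tilde U\|_{\X_1})\|U-\tilde U\|_{\X_i}.
\end{gathered}
\end{equation}

Let $\lambda$ be as in Proposition \ref{prop:lin}. We look for solutions in the separable reflexive space
\[
\mathbb X=\{U\in H^1_\lambda\X_1:\ \ddot U\in L^2_\lambda\X_0\},
\]
whose norm controls $\sup_te^{\lambda t}(\|U\|_{\X_1}+\|\dot U\|_{\X_0})$. Differentiating \eqref{eq:abstract} in time produces the force
\[
\bg(U,\dot U)=D\Q(U)\dot U-(Dm(U)\dot U)\dot v=\p_t\Q(U)-\dot m\dot v.
\]
Suppose that $\|U\|_{\mathbb X}\le R$, with $R$ small. Then $m(U)$ satisfies \eqref{eq:m}. Lemma \ref{lem:nonlin}, the product rule and $H^1\cdot H^1\subset L^q$ give
\[
\|\bg\|_{\F_1}\ls R\|\dot U\|_{\X_1},\qquad\|\dot\bg\|_{\F_0}\ls R\big(\|\dot U\|_{\X_1}+\|\ddot U\|_{\X_0}\big)
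\]
for a.e.\ $t$. Hence
\begin{equation}\label{eq:g}
\|\bg\|_{L^2_\lambda\F_1}+\|\dot\bg\|_{L^2_\lambda\F_0}\ls R^2.
\end{equation}

\subsection{Existence of Decaying Solutions}

\begin{theorem}\label{thm:fixed}
Let $v^{(2)}\in H$ and $\eta^{(2)}\in\mathring H^1$, and suppose that $\varrho=\|v^{(2)}\|_0+\|\eta^{(2)}\|_1$ is sufficiently small. Then there is $U=(v,b,\eta)\in\mathbb X$ such that, for all $t\ge0$,
\begin{align}
m(U)\dot v+\cL U&=\Q(U)\ \text{on }\T_\sigma,&\dot\eta&=Bv,&\dot\eta|_{\pm\ell}&=b,\label{eq:level0}\\
m(U)\ddot v+\cL\dot U&=\bg(U,\dot U)\ \text{on }\T_\sigma,&\ddot\eta&=B\dot v,&\ddot\eta|_{\pm\ell}&=\dot b.\label{eq:level1}
\end{align}
The pair $(\ddot v,\ddot\eta)$ is weakly continuous in $H\times\mathring H^1$ with initial value $(v^{(2)},\eta^{(2)})$, and
\begin{equation}\label{eq:bound}
\|U\|_{\mathbb X}+\sup_{t\ge0}e^{\lambda t}\big(\|\ddot v\|_0+\|\ddot\eta\|_1\big)\ls\varrho.
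\end{equation}
\end{theorem}

\begin{proof}
\step{Step 1 -- The Solution Map}
Let $\mathbb B$ be the closed ball of small radius $R$ in $\mathbb X$. For $\bar U\in\mathbb B$, write $\bar m=m(\bar U)$ and $\bar\bg=\bg(\bar U,\p_t\bar U)$. Let $Z$ solve \eqref{eq:lin} with coefficient $\bar m$, force $\p_t\bar\bg$ and data $(v^{(2)},\eta^{(2)})$. Define
\[
U(t)=\int_t^\infty(s-t)Z(s)\,ds,\qquad\text{so that}\qquad\ddot U=Z.
\]
The operator $\int_t^\infty$ has norm at most $1/\lambda$ on $L^2_\lambda$. So \eqref{eq:linest} and \eqref{eq:g} bound $U$, $\dot U$ and $\ddot U$ in $L^2_\lambda\X_0$ by $C(\varrho+R^2)$.

Every term in \eqref{eq:lin} decays, and integrating from $t$ to $\infty$ gives
\begin{equation}\label{eq:int}
\cL\dot U=\bar\bg-\bar m\ddot v\ \text{on }\T_\sigma,\qquad B\dot v=\ddot\eta,\qquad\dot b=\ddot\eta|_{\pm\ell}.
\end{equation}
By Lemma \ref{lem:ell}(ii), $\|\dot U\|_{\X_1}\ls\|\bar\bg\|_{\F_1}+\|Z\|_{\X_0}$ for a.e.\ $t$. One more integration from infinity yields $\|U\|_{\mathbb X}\le C_0(\varrho+R^2)$. Take $R=2C_0\varrho$. For small $\varrho$, the map $\bar U\mapsto U$ then sends $\mathbb B$ into itself.

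\step{Step 2 -- Weak Continuity}
Let $\bar U_n\rightharpoonup\bar U$ in $\mathbb B$, and fix $T<\infty$. The embeddings $\X_1\subset\X_0$ and $H^1\subset L^2$ are compact. By the Arzel\`a-Ascoli theorem, $\bar U_n\to\bar U$ in $C([0,T];\X_0)$ and $\p_t\bar v_n\to\p_t\bar v$ in $C([0,T];L^2)$.

By \eqref{eq:lip}, $\Q(\bar U_n)\to\Q(\bar U)$ in $\F_0$ and $\bar m_n\to\bar m$ in $H^1$, uniformly on $[0,T]$. Since $\p_t\bar m_n$ is bounded in $L^2H^1$, it converges weakly to $\p_t\bar m$. Hence $\bar\bg_n=\p_t\Q(\bar U_n)-\p_t\bar m_n\,\p_t\bar v_n$ converges to $\bar\bg$ as a distribution in time. By \eqref{eq:g}, it follows that $\p_t\bar\bg_n\rightharpoonup\p_t\bar\bg$ in $L^2_\lambda\F_0$.

We can now pass to the limit in \eqref{eq:linweak} along any subsequence for which the images $U_n$ converge weakly. By uniqueness in Proposition \ref{prop:lin}, the limit is the image of $\bar U$.

\step{Step 3 -- Fixed Point}
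In the weak topology, $\mathbb B$ is compact, convex and metrizable, and by Step 2 the map is continuous. The Schauder-Tychonoff theorem gives a fixed point $U$. For it, \eqref{eq:int} is \eqref{eq:level1}, which holds for every $t$ by weak continuity. Since \eqref{eq:level1} is the time derivative of \eqref{eq:level0} and all terms decay, \eqref{eq:level0} holds too. The bound \eqref{eq:bound} follows from $R=2C_0\varrho$ and \eqref{eq:linest}.
\end{proof}

\subsection{Initial Data, Decay and Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Steps 1--3 we take $\ep=\ep_+$ and $q=q_+$.

\step{Step 1 -- Matching the Initial Data}
From the given data form the states
\[
U^{(0)}=(v^{(0)},\eta^{(1)}|_{\pm\ell},\eta^{(0)}),\qquad U^{(1)}=(v^{(1)},\eta^{(2)}|_{\pm\ell},\eta^{(1)}).
\]
Since $\alpha<\ep_-$, Lemma \ref{lem:Y}(i) shows that $(\eta^{(1)})'\in Y$. By \eqref{eq:piola}, \eqref{eq:prod} and \eqref{eq:theta},
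\[
\|U^{(0)}\|_{\X_1}+\|U^{(1)}\|_{\X_0}+\|v^{(2)}\|_0+\|\eta^{(2)}\|_1\ls\sqrt{\mathcal E(0)}\le\delta_0.
\]
Let $U$ be the solution given by Theorem \ref{thm:fixed} for $(v^{(2)},\eta^{(2)})$. Compatibility implies that \eqref{eq:level0}--\eqref{eq:level1} at $t=0$ also hold with $(U^{(0)},U^{(1)})$ in place of $(U(0),\dot U(0))$, and with the same $(v^{(2)},\eta^{(2)})$.

Set $Z^0=U(0)-U^{(0)}$ and $Z^1=\dot U(0)-U^{(1)}$. Subtract the two versions of \eqref{eq:level0}. Lemmas \ref{lem:ell}(ii) and \ref{lem:nonlin} give
\[
\|Z^0\|_{\X_1}\ls\delta_0\|Z^0\|_{\X_1}+\|Z^1\|_{\X_0}.
\]
Subtracting the two versions of \eqref{eq:level1} gives
\[
\cL Z^1=\bg(U(0),\dot U(0))-\bg(U^{(0)},U^{(1)})-\big(m(U(0))-m(U^{(0)})\big)v^{(2)}\quad\text{on }\T_\sigma.
\]
The two versions share $\eta^{(2)}$, so the velocity of $Z^1$ is annihilated by $B$ and its $\R^2$ component vanishes. Lemmas \ref{lem:ell}(i) and \ref{lem:nonlin} therefore give
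\[
\|Z^1\|_{\X_0}\ls\delta_0\big(\|Z^0\|_{\X_1}+\|Z^1\|_{\X_0}\big).
\]
For small $\delta_0$, these two estimates force $Z^0=Z^1=0$.

\step{Step 2 -- The Pressure}
Let $p(t)$ be the pressure of $m\dot v+\cL U-\Q(U)$ in the sense of \eqref{eq:pressure}. Then \eqref{eq:abstract} holds, and $\dot p$ is the pressure of $m\ddot v+\cL\dot U-\bg$. This last functional is weakly continuous in $\T^*$, and by \eqref{eq:bound} its norm is at most $C\varrho e^{-\lambda t}$. The same is then true of $\dot p$ in $L^2$.

Lemma \ref{lem:ell}(ii), applied to \eqref{eq:level1}, bounds $\dot p$ in $L^2_\lambda W^{1,q}$. Since $p=-\int_t^\infty\dot p$, we conclude that
\[
\|p\|_{H^1_\lambda W^{1,q}}+\|\dot p\|_{L^\infty_\lambda L^2}\ls\varrho.
\]
Pressures are unique, so Step 1 and Definition \ref{def:compat}(b) show that $p(0)$ and $\dot p(0)$ are the prescribed ones. With $u=Mv$, the triple $(u,p,\eta)$ satisfies \eqref{eq:constraints}--\eqref{eq:weak}, and hence \eqref{eq:geo}.

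\step{Step 3 -- Energy and Dissipation Estimates}
Differentiating \eqref{eq:piola} gives
\[
\dot u=M\big(\dot v-\Xi[\dot\eta]u\big),\qquad\ddot u=M\big(\ddot v-2\Xi[\dot\eta]\dot u-\Xi[\ddot\eta]u\big).
\]
These formulas show that $u$, $\dot u$ and $\ddot u$ attain their data. Together with \eqref{eq:prod}, \eqref{eq:theta} and \eqref{eq:bound}, they also give
\[
\|u\|_{H^1_\lambda W^{2,q}}+\|\ddot u\|_{L^2_\lambda H^1}+\|\ddot u\|_{L^\infty_\lambda L^2}\ls\varrho.
\]
For the surface we have $\p_t^3\eta=B\ddot v$ and $\p_t^3(\eta|_{\pm\ell})=\ddot b$. So \eqref{eq:bound} gives
\[
\|\eta\|_{H^1_\lambda W^{3-1/q,q}}+\|\ddot\eta\|_{L^2_\lambda H^{3/2}}+\|\ddot\eta\|_{L^\infty_\lambda H^1}+\|\p_t^3\eta\|_{L^2_\lambda H^{1/2}}+\|\p_t^3(\eta|_{\pm\ell})\|_{L^2_\lambda}\ls\varrho.
\]
Finally, $L^2H^{s+\ep}\cap H^1H^s$ embeds in the bounded continuous functions with values in $H^{s+\ep/2}$ \cite[Chapter 1, Theorem 3.1]{LM}. By \eqref{eq:embed}, we may apply this to $e^{\lambda t}\dot u$ with $s=1$ and to $e^{\lambda t}\dot\eta$ with $s=3/2$. We get
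\[
\|\dot u\|_{L^\infty_\lambda H^{1+\ep/2}}+\|\dot\eta\|_{L^\infty_\lambda H^{3/2+\ep/2}}\ls\varrho.
\]
These bounds and those of Step 2 control every term of $\mathcal E$ and $\mathcal D$. Since $\varrho^2\ls\mathcal E(0)$, this proves \eqref{eq:main}.

\step{Step 4 -- Uniqueness}
In this step we use the spaces and lemmas with $q=q_-$. Let $(\tilde u,\tilde p,\tilde\eta)$ be a second solution on $[0,T]$ as in the statement, and let $\tilde U$ be its state. Since $\int_0^T\mathcal D<\infty$, \eqref{eq:piola} shows that $\tilde U\in H^1(0,T;\X_1)$. Also, $\tilde U(0)=U(0)$.

Suppose that $\|U\|_{\X_1}+\|\tilde U\|_{\X_1}+\|\dot v\|_0\le\delta$ on an interval $[0,t_1]$. Put $m=m(U)$ and $\tilde m=m(\tilde U)$. By \eqref{eq:theta}, $\|\p_t\tilde m\|_0\ls\|\nabla\theta[B\tilde v]\|_0\ls\delta$, so $\tilde m$ satisfies \eqref{eq:m} for small $\delta$. The difference $Z=\tilde U-U$, with velocity $z$, solves \eqref{eq:lin} with coefficient $\tilde m$, zero data, and force
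\[
\ff=\Q(\tilde U)-\Q(U)+(\p_t\tilde m)z+(m-\tilde m)\dot v.
\]
By \eqref{eq:lip} and $H^1\cdot L^2\subset L^q$, we have $\|\ff\|_{\F_0}\ls\delta\|Z\|_{\X_0}$. If $\delta$ is a sufficiently small fixed constant, \eqref{eq:linest} now forces $Z=0$ on $[0,t_1]$.

Choose $\delta_0$ so that $\|U\|_{\X_1}+\|\dot v\|_0\le\delta/4$ for all $t$. If $\tilde U=U$ on $[0,t_0]$ with $t_0<T$, then by continuity the smallness assumption holds on a larger interval. Hence $\tilde U=U$ on $[0,T]$, and $\tilde p=p$ by \eqref{eq:pressure}.
\end{proof}

\begin{remark}
Theorem \ref{thm:fixed} and Steps 2--3 produce a solution for every small pair $(v^{(2)},\eta^{(2)})\in H\times\mathring H^1$, and the initial values of that solution are compatible. By Step 1, all small compatible data arise in this way. In particular, there are nonzero data to which Theorem \ref{thm:main} applies.
\end{remark}

\end{document}
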